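\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ithm}{Theorem}
\renewcommand*{\theithm}{\Alph{ithm}}
\newtheorem{iprop}[ithm]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}

\newcommand*{\ZZ}{\mathbf{Z}}
\newcommand*{\NN}{\mathbf{N}}
\newcommand*{\se}{\subseteq}
\newcommand*{\inv}{^{-1}}
\newcommand*{\one}{\boldsymbol{1}}
\newcommand*{\nz}{\smallsetminus\{0\}}

\title[Conditional means as limits of ratios]{Conditional means and vector pricings\\ as limits of ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Monod proved that a group is amenable exactly when its bounded functions carry a conditional mean that is stationary for a given symmetric non-degenerate random walk. We give a short proof, in which the conditional mean is a limit of ratios of explicit weighted sums along the walk.

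Limits of ratios also give short proofs of his criterion for fixed points in cones and of his extension theorem for vector pricings.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Prices and ratios}
If a linear functional $p$ on an ordered vector space $V$ is strictly positive on $V^+\nz$, then the ratio $p(u)/p(v)$ measures $u$ in units of $v$. Monod~\cite{Mon25a} turned the formal properties of such ratios into axioms. He calls a map $r\colon V^+\times V^+\to[0,+\infty]$ a \textbf{vector pricing} if it obeys three rules:
\begin{enumerate}[label=\normalfont(VP\arabic*), leftmargin=4em, topsep=3pt, itemsep=3pt]
\item $r(u+v,w)=r(u,w)+r(v,w)$ for $w\neq 0$;\label{VP1}
\item $r(u,w)=r(u,v)\,r(v,w)$, unless the two factors are $0$ and $+\infty$;\label{VP2}
\item $r(u,u)=1$.\label{VP3}
\end{enumerate}
A \textbf{conditional mean} is a function $P(u|v)\in[0,1]$, given only for $0\leq u\leq v\neq 0$, which obeys the same rules whenever all their terms are defined. Every pricing restricts to a conditional mean, since $r(u,v)+r(v-u,v)=1$ on that domain.

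Let $T\colon V\to V$ be a positive linear map. We call $r$ or $P$ \textbf{$T$-invariant} if
\[
r(Tu,v)=r(u,v),\qquad\text{respectively}\qquad P(Tu|v)=P(u|v),
\]
whenever both sides are defined. If a group $G$ acts on $V$ by positive linear maps, \textbf{invariant} means invariant under each element of $G$. For a probability distribution $\mu$ on $G$, \textbf{$\mu$-stationary} means invariant under $v\mapsto\mu*v=\sum_g\mu(g)\,gv$.

The purpose of this note is to prove the main results of~\cite{Mon25a} by taking limits of ratios $p(u)/p(v)$. All that is needed is to make $p(Tv)-p(v)$ small \emph{compared with $p(v)$}.

\subsection{Stationarity}
Our principal target is the following criterion. Here $\mu$ is \textbf{symmetric} if $\mu(g)=\mu(g\inv)$ for all $g$, and \textbf{non-degenerate} if its support generates $G$ as a semigroup. The support may be infinite.

\begin{ithm}[{\cite[Theorem~3]{Mon25a}}]\label{A}
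Fix a group $G$ and a symmetric non-degenerate probability distribution $\mu$ on $G$.

A $\mu$-stationary conditional mean exists on $\ell^\infty(G)$ if and only if $G$ is amenable.
\end{ithm}

The difficult direction is existence, and it can be settled by a formula. Enumerate $G=\{x_1,x_2,\ldots\}$ and put $K(f)=\sum_j2^{-j}f(x_j)$. If $G$ is amenable, Kesten's theorem provides for each $k\geq1$ a time $N_k$ with $\mu^{*N_k}(e)\geq k\,(1+1/k)^{-N_k}$. We shall see that
\[
P(f|h)=\lim_{k\to\omega}\frac{p_k(f)}{p_k(h)},\qquad
p_k(f)=\sum_{n\geq0}\Big(1+\frac1k\Big)^{-|n-N_k|}K(\mu^{*n}*f)
\]
is a stationary conditional mean for any free ultrafilter $\omega$. The verification is one summation by parts.

The same calculation covers abstract spaces. Call $V$ \textbf{non-singular} if each $v\gneqq0$ has $K(v)>0$ for some positive linear functional $K$ on $V$. Call an action \textbf{order-bounded} if each orbit has an upper bound in $V$.

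\begin{ithm}[{\cite[Theorem~9]{Mon25a}}]\label{B}
Fix an order-bounded action of an amenable group $G$ on a non-singular ordered vector space $V$.

For each symmetric probability distribution $\mu$ of finite support on $G$, there is a $\mu$-stationary vector pricing on $V$.
\end{ithm}

A small variation removes all assumptions on $\mu$ from Theorem~\ref{A}. The resulting criterion does not appear in~\cite{Mon25a}.

\begin{iprop}\label{C}
Fix any probability distribution $\mu$ on any group $G$.

A $\mu$-stationary conditional mean exists on $\ell^\infty(G)$ if and only if
\[
\sigma(\mu):=\limsup_{n\to\infty}\|\mu^{*n}\|_\infty^{1/n}=1.
\]
\end{iprop}

\subsection{Invariance and extension}
The companion of Theorem~\ref{A} concerns the fixed-point property for cones of~\cite{Mon17}, whose definition is recalled in Section~\ref{sec:cones}.

\begin{ithm}[{\cite[Theorems~5 and~6]{Mon25a}}]\label{D}
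For a group $G$, the conditions below are equivalent.
\begin{enumerate}[label=\normalfont(\roman*)]
\item The fixed-point property for cones holds for $G$.\label{D1}
\item Each non-singular ordered vector space with an order-bounded $G$-action carries an invariant vector pricing.\label{D2}
\item Each such space carries an invariant conditional mean.\label{D3}
\item The space $\ell^\infty(G)$ carries an invariant conditional mean.\label{D4}
\end{enumerate}
\end{ithm}

Limits of ratios are also enough when there is no group.

\begin{ithm}[{\cite[Theorem~1]{Mon25a}}]\label{E}
A vector pricing on a subspace $V$ of an ordered vector space $W$ always extends to $W$. In particular, taking $V=0$, vector pricings exist on $W$.
\end{ithm}

\subsection{Earlier work}
The only earlier proofs that we know of are the original ones. For Theorems~\ref{A} and~\ref{B}, they start from the eigenfunctional theorem of~\cite{Mon25b}, which rests on minimal invariant cones, Choquet's caps and the Krein--Milman theorem. The eigenvalue is then identified by Kesten's theorem. This gives one functional on each orbit ideal, and these partial functionals are assembled along chains for a vectorial R\'enyi order. Of these ingredients we keep only Kesten's theorem. For Theorems~\ref{D} and~\ref{E}, we likewise avoid the chains and the conversion of conditional means into pricings.

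Three arguments are Monod's, and we include their proofs for completeness. They are the Green function obstruction in Section~\ref{sec:nonamen}, and the two passages between fixed points and invariant functionals in Section~\ref{sec:cones}, which go back to~\cite[\S3]{Mon17}. The induction in Proposition~\ref{prop:inv} is also modelled on his, but it produces a single functional instead of a chain.

Limits of ratios are a classical source of conditional probabilities; see Myerson~\cite{Mye86}, Kohlberg--Reny~\cite{KR97} and, in non-Archimedean language, Krauss~\cite{Kra68}. Combining functionals at widely separated scales is standard for lexicographic probabilities~\cite{BBD91}. Normalized sums of convolution powers are used in~\cite{AHPTZ} to construct stationary measures, and the error created at time zero is identified there as the obstacle. We remove that error by placing the peak of the weights at a late time. Slowly varying weights are an old device, as in Patterson's construction~\cite{Pat76}, and two-sided exponential ones are familiar from Pesin theory. Subexponential bounds were used to produce invariant functionals by Jenkins~\cite{Jen76}.

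\subsection*{Organization}
Section~\ref{sec:prelim} contains the lemma on limits of ratios. Theorems~\ref{A} and~\ref{B} and Proposition~\ref{C} are proved in Section~\ref{sec:stat}, Theorem~\ref{D} in Section~\ref{sec:inv} and Theorem~\ref{E} in Section~\ref{sec:ext}. These three sections are independent of each other.

\section{Preliminaries}\label{sec:prelim}
\subsection{Order}
Vector spaces are real, and the positive cone $V^+$ is convex and \textbf{proper}, that is, $V^+\cap-V^+=\{0\}$. Subspaces carry the induced order. A group $G$ acts on $\ell^\infty(G)$ by $(gf)(x)=f(g\inv x)$; this action is order-bounded and the space is non-singular. In an order-bounded action, each orbit $Gv$ lies in an order interval, as one sees by bounding the orbits of $v$ and $-v$.

An additive map $V^+\to[0,+\infty]$ is monotone and commutes with positive rational scalars, hence with all positive scalars. If it is finite, it therefore extends to a positive linear functional on $V^+-V^+$.

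\subsection{Limits of ratios}
We set $0/0=1$ and $t/0=+\infty$ for $t>0$. The functionals in the next lemma need not be positive.

\begin{lem}\label{lem:ratio}
Let $(p_i)$ be a net of linear functionals on $V$ such that, for each $v\gneqq0$, we have $p_i(v)>0$ eventually. Let $\omega$ be an ultrafilter containing all tails of the index set.

Then $r(u,v)=\lim_{i\to\omega}p_i(u)/p_i(v)$ is a vector pricing. It is invariant under every positive linear map $T$ such that $p_i(Tv)/p_i(v)\to1$ for all $v\gneqq0$.
\end{lem}

\begin{proof}
For given $u,v,w\in V^+$, the ratios eventually lie in the compact space $[0,+\infty]$ and obey the three rules. The rules pass to the limit, because addition is continuous on $[0,+\infty]^2$ and multiplication is continuous on the open subset where it is defined.

The condition on $T$ gives $r(Tu,u)=1$ for all $u\in V^+$. Hence $r(Tu,v)=r(Tu,u)\,r(u,v)=r(u,v)$.
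\end{proof}

\section{Stationarity}\label{sec:stat}
We shall use Kesten's theorem~\cite{Kes59a,Kes59b} in the following form: \emph{for a symmetric probability distribution $\mu$ on a group, the number
\[
\varrho(\mu)=\limsup_{n\to\infty}\mu^{*n}(e)^{1/n}\leq1
\]
equals $1$ if and only if the support of $\mu$ generates an amenable subgroup.}

\subsection{The amenable case}
\begin{lem}\label{lem:tent}
Let $T\colon V\to V$ be a positive linear map and $K$ a positive linear functional that is bounded on each $T$-orbit. For $\epsilon>0$ and $N\in\NN$, define a linear functional on $V$ by
\[
p(v)=\sum_{n\geq0}(1+\epsilon)^{-|n-N|}\,K(T^nv).
\]
Then every $v\geq0$ satisfies
\[
p(v)\geq K(T^Nv)\qquad\text{and}\qquad|p(Tv)-p(v)|\leq\epsilon\,p(v)+(1+\epsilon)^{-N}K(v).
\]
\end{lem}

\begin{proof}
The first bound retains only the term $n=N$. For the second, the weights $a_n=(1+\epsilon)^{-|n-N|}$ satisfy $|a_{n-1}-a_n|\leq\epsilon a_n$, and
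\[
p(Tv)-p(v)=\sum_{n\geq1}(a_{n-1}-a_n)\,K(T^nv)-a_0K(v).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B} and of existence in Theorem~\ref{A}]
Let $V$ be the space in question and put $Tv=\mu*v$. Each $T$-orbit lies in an order interval. In Theorem~\ref{A} this is because $\|Tv\|_\infty\leq\|v\|_\infty$, and in Theorem~\ref{B} because $T^nv$ is a convex combination of points of $Gv$. Thus all positive functionals are bounded on $T$-orbits.

Fix $\epsilon>0$ and a finite set $F\se V^+\nz$. Adding up finitely many functionals given by non-singularity, we find a positive linear functional $K$ that is strictly positive on $F$. Since $G$ and its subgroups are amenable, $\varrho(\mu)=1$, so there is $N$ with
\[
(1+\epsilon)^{-N}\leq\epsilon\,\mu^{*N}(e).
\]
Take $p$ as in Lemma~\ref{lem:tent}. For $v\in F$ we have $T^Nv\geq\mu^{*N}(e)\,v$, and therefore
\[
p(v)\geq\mu^{*N}(e)\,K(v)>0,\qquad |p(Tv)-p(v)|\leq2\epsilon\,p(v).
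\]
As $F$ increases and $\epsilon\to0$, these functionals form a net to which Lemma~\ref{lem:ratio} applies. We obtain a $\mu$-stationary vector pricing, and by restriction a $\mu$-stationary conditional mean.
\end{proof}

In Theorem~\ref{A} the group is countable, so that a single $K$ serves for all $F$. This gives the formula of the Introduction.

\subsection{The non-amenable case}\label{sec:nonamen}
\begin{proof}[End of the proof of Theorem~\ref{A}]
Suppose that $G$ is not amenable. By symmetry, $\mu^{*n}(x)^2=\mu^{*n}(x)\,\mu^{*n}(x\inv)\leq\mu^{*2n}(e)$ for all $x\in G$. Hence $\sigma(\mu)\leq\varrho(\mu)<1$.

Choose an integer $m\geq1$ with $(1+1/m)\,\sigma(\mu)<1$. The Green function
\[
h=\sum_{n\geq0}(1+1/m)^n\mu^{*n}
\]
is then bounded, positive and non-zero. The function $f=\frac1m\,\mu*h\geq0$ satisfies $(m+1)f=h-\delta_e\leq h$. By additivity, every conditional mean $P$ has
\[
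P(\mu*h\,|\,h)=m\,P(f|h)\leq\frac m{m+1}<1=P(h|h),
\]
so none is stationary.
\end{proof}

\subsection{Without symmetry}
\begin{proof}[Proof of Proposition~\ref{C}]
The Green function argument used only $\sigma(\mu)<1$. Suppose conversely that $\sigma(\mu)=1$, and take $T$, $\epsilon$, $F$ and $K$ as in the amenable case. We can choose $N\in\NN$ and $x\in G$ with
\[
(1+\epsilon)^{-N}K(\one)\,\|v\|_\infty\leq\epsilon\,\mu^{*N}(x)\,K(v)\qquad(v\in F).
\]
Apply Lemma~\ref{lem:tent} to $K_x(u)=K(x\inv u)$. For $v\in F$, we have $T^Nv\geq\mu^{*N}(x)\,xv$ and thus $p(v)\geq\mu^{*N}(x)K(v)>0$. Since $K_x(v)\leq K(\one)\|v\|_\infty$, we get $|p(Tv)-p(v)|\leq2\epsilon\,p(v)$ again, and Lemma~\ref{lem:ratio} concludes.
\end{proof}

\begin{exam}
Theorem~\ref{A} fails without symmetry. In the amenable group $(\ZZ/2)\wr\ZZ$, let $t$ generate $\ZZ$ and let $\eta$ be uniform on the copy of $\ZZ/2$ at the origin. Consider the non-degenerate distribution $\mu=\eta*(\frac34\delta_t+\frac14\delta_{t\inv})*\eta$. Given the projected path $S_0,\ldots,S_n$ in $\ZZ$, with $n\geq1$, the lamps at the visited sites are independent and uniform, and there are at least $S_n$ of them. Hence $\|\mu^{*n}\|_\infty\leq\mathbf{E}[2^{-S_n}]=(7/8)^n$, and $\sigma(\mu)<1$.
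\end{exam}

\section{Invariance}\label{sec:inv}
\subsection{From functionals to pricings}
Let $G$ act on $V$ by positive linear maps. The \textbf{orbit ideal} of $w\geq0$ is
\[
V_{Gw}=\big\{u\in V:\ \pm u\leq g_1w+\cdots+g_nw\text{ for some }g_1,\ldots,g_n\in G\big\}.
\]
It is an invariant subspace, spanned by its positive elements. The next statement is Theorem~7 of~\cite{Mon25a}.

\begin{prop}\label{prop:inv}
Assume that each $V_{Gw}$ with $w\gneqq0$ carries an invariant positive linear functional $J\neq0$.

Then there is an invariant vector pricing on $V$.
\end{prop}

\begin{proof}
Fix $\epsilon>0$ and finite sets $S\se G$ and $F\se V^+\nz$. By Lemma~\ref{lem:ratio}, applied to a net indexed by $(F,S,\epsilon)$, it is enough to find a linear functional $p$ on $V$ with
\begin{equation}\label{eq:almost}
p(v)>0\quad\text{and}\quad|p(gv)-p(v)|\leq\epsilon\,p(v)\qquad(v\in F,\ g\in S).
\end{equation}
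We use induction on $|F|$, the empty case being trivial. Let $w$ be the sum of the elements of $F$, so that $F\se V_{Gw}$. Take $J$ for this $w$ and extend it linearly to $V$ in any way. We have $J(w)>0$, since otherwise $J$ would vanish on $V_{Gw}$. Thus $F'=F\cap\ker J$ is smaller than $F$, and some $p'$ satisfies~\eqref{eq:almost} for $F'$.

Put $p=p'+tJ$. For $v\in F$, the difference $p(gv)-p(v)$ does not depend on $t$. The value $p(v)$ equals $p'(v)$ if $v\in F'$, and otherwise tends to $+\infty$ with $t$. So~\eqref{eq:almost} holds for large $t$.
\end{proof}

\subsection{Fixed points in cones}\label{sec:cones}
Let $G$ act by continuous linear maps on a Hausdorff locally convex space $E$, preserving a weakly complete proper convex cone $C$. Pre-order the topological dual $E'$ by comparing values on $C$. Consider two conditions:
\begin{enumerate}[label=\normalfont(\alph*)]
\item some non-zero $x\in C$ has a bounded orbit;\label{a}
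\item there is $\varphi\in E'$ such that each $\lambda\in E'$ satisfies $\pm\lambda\leq g_1\varphi+\cdots+g_n\varphi$ for some $g_1,\ldots,g_n\in G$.\label{b}
\end{enumerate}
The group has the \textbf{fixed-point property for cones} if \ref{a} and \ref{b} always imply that $C$ contains a non-zero fixed point.

\begin{proof}[Proof of Theorem~\ref{D}]
The implications \ref{D2}$\Rightarrow$\ref{D3}$\Rightarrow$\ref{D4} are immediate.

\smallskip
\ref{D1}$\Rightarrow$\ref{D2}. Given $w\gneqq0$ in $V$, let $E$ be the algebraic dual of $V_{Gw}$ with the weak-* topology, so that $E'=V_{Gw}$. Let $C\se E$ be the cone of positive functionals. It is proper because $V_{Gw}$ is spanned by positive elements. It is weakly complete because it is closed in $E$, which is a product of lines. Condition~\ref{b} holds with $\varphi=w$. For~\ref{a}, restrict to $V_{Gw}$ a positive functional $K$ on $V$ with $K(w)>0$. Its orbit is weak-* bounded, since each $Gu$ lies in an order interval of $V$. A non-zero fixed point in $C$ is exactly what Proposition~\ref{prop:inv} requires.

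\smallskip
\ref{D4}$\Rightarrow$\ref{D1}. Let $P$ be an invariant conditional mean on $V=\ell^\infty(G)$. We first construct, for any $f\gneqq0$ in $V$, an invariant positive linear functional $J$ on $V_{Gf}$ with $J(f)=1$.

If $h=g_1f+\cdots+g_nf$ with $n\geq1$, then the numbers $P(g_if|h)$ are all equal by invariance, and so they equal $1/n$. For $0\leq u\leq h$, set $J(u)=n\,P(u|h)$. If $h'$ is a sum of $n'$ translates of $f$, then $P(h|h+h')=n/(n+n')$, whence
\[
(n+n')\,P(u|h+h')=(n+n')\,P(u|h)\,P(h|h+h')=n\,P(u|h).
\]
Thus $J(u)$ does not depend on the chosen sum $h$. Using one $h$ above all the vectors involved, we see that $J$ is additive and invariant on $V_{Gf}^+$. Its linear extension is the desired functional.

Now let $E,C,x,\varphi$ be as in \ref{a} and \ref{b}. Replacing $\varphi$ by a sum of translates that dominates $\pm\varphi$, we may assume $\varphi\geq0$. The formula $\hat\lambda(g)=\lambda(gx)$ defines a positive equivariant linear map $E'\to V$. By~\ref{b}, its image lies in $V_{Gf}$ for $f=\hat\varphi\geq0$. Moreover $f\neq0$, since otherwise every $\lambda\in E'$ would vanish at $x$. Therefore $\xi(\lambda)=J(\hat\lambda)$ defines a non-zero invariant element $\xi$ of the algebraic dual $(E')^*$.

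By weak completeness, $C$ is a weak-* closed convex cone in $(E')^*$. Every $\lambda\in E'$ that is non-negative on $C$ has $\xi(\lambda)\geq0$. The Hahn--Banach theorem gives $\xi\in C$, and $\xi$ is the required fixed point.
\end{proof}

\section{Extending pricings}\label{sec:ext}
For any pricing, \ref{VP2} and \ref{VP3} give $r(v,u)=1/r(u,v)$, and \ref{VP1} gives $r(0,v)=0$ for $v\neq0$. In particular, all values at pairs containing a zero vector are forced.

\begin{proof}[Proof of Theorem~\ref{E}]
Let $r$ be a pricing on $V\se W$ and put
\[
D=\big\{tv-u:\ u,v\in V^+\nz,\ r(u,v)<t<+\infty\big\}.
\]
We claim that no convex combination of elements of $D\cup(W^+\nz)$ is zero. Otherwise, since $W^+$ is proper, there would be a non-empty sum $\sum_ic_i(t_iv_i-u_i)\leq0$ with all $c_i>0$ and $r(u_i,v_i)<t_i$. Set $s=\sum_ic_it_iv_i\gneqq0$. Then $\sum_ic_it_i\,r(v_i,s)=1$, so the numbers $r(v_i,s)$ are finite and not all zero. Since $s\leq\sum_ic_iu_i$, we reach the contradiction
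\[
1\leq\sum_ic_i\,r(u_i,s)=\sum_ic_i\,r(u_i,v_i)\,r(v_i,s)<\sum_ic_it_i\,r(v_i,s)=1.
\]

By separation in finite dimension, each finite set $F\se D\cup(W^+\nz)$ admits a linear functional $p_F$ on $W$ that is strictly positive on $F$. Lemma~\ref{lem:ratio} turns the net $(p_F)$ into a pricing $r'$ on $W$. If $u,v\in V^+\nz$ and $r(u,v)<t<+\infty$, then eventually $p_F(u)/p_F(v)<t$. Hence $r'(u,v)\leq r(u,v)$, and exchanging $u$ and $v$ gives equality.
\end{proof}

\end{document}
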